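\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tO}{\mathsf{O}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\tY}{\mathsf{Y}}
\newcommand{\tZ}{\mathsf{Z}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title[Distinguishing adjacent vertices with $\Delta+7$ colours]{Adjacent vertex distinguishing edge colourings with $\Delta+7$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang, Liu, and Wang (2002) conjectured that a graph with maximum degree $\Delta\geq 3$ and no isolated edge has a proper edge colouring with $\Delta+2$ colours in which the two ends of each edge see different sets of colours. Hatami (2005) obtained $\Delta+300$ and Joret and Lochet (2020) obtained $\Delta+19$, both by probabilistic arguments that need $\Delta$ to be large. We prove that $\Delta+7$ colours suffice for every graph with no isolated edge, whatever its maximum degree. More precisely, six colours more than the chromatic index are always enough. The proof is elementary and gives a deterministic polynomial-time algorithm.
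\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. For integers $a,b$ we write $[a,b]:=\{a,a+1,\dots,b\}$ and $[b]:=[1,b]$. The degree of a vertex $v$ in a graph $H$ is $d_H(v)$. Colourings are edge colourings, except where we speak explicitly of vertex colourings. Given a colouring $c$, a vertex $v$ \emph{sees} the colours of its incident edges and \emph{misses} the other colours, and $S_c(v)$ is the set of colours it sees.

A proper colouring $c$ is \emph{adjacent vertex distinguishing}, or an \emph{AVD-colouring}, if $S_c(u)\neq S_c(v)$ whenever $u$ and $v$ are adjacent. A graph with an isolated edge has no such colouring. For all other graphs, the following bound is expected.

\begin{conjecture}[Zhang, Liu, and Wang~\cite{ZLW02}]\label{conj}
If $G$ has no isolated edge and has maximum degree $\Delta\geq 3$, then $G$ has an AVD-colouring with $\Delta+2$ colours.
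\end{conjecture}

The conjecture has been verified for several classes, among them bipartite graphs, graphs with $\Delta=3$~\cite{BGLS07}, and planar graphs with $\Delta\geq12$~\cite{HHW14}. Results for general graphs are of two kinds.

Those of the first kind hold for every $\Delta$, but their distance from the conjecture grows with $\Delta$. They include the bounds $3\Delta$ of Akbari, Bidkhori, and Nosrati~\cite{ABN06}, $\frac52(\Delta+2)$ of Zhang, Wang, and Lih~\cite{ZWL14}, and $2\Delta+2$ of Vu\v{c}kovi\'c~\cite{V17}, as well as the bound $\Delta+O(\log\chi(G))$ of Balister, Gy\H{o}ri, Lehel, and Schelp~\cite{BGLS07}.

Those of the second kind are within an additive constant of the conjecture, but apply only when $\Delta$ is large. Hatami~\cite{H05} used the Local Lemma to show that $\Delta+300$ colours suffice when $\Delta>10^{20}$. Joret and Lochet~\cite{JL20} used entropy compression to reach $\Delta+19$ for $\Delta$ above an unspecified threshold. One can combine the two kinds of results to get $\Delta+O(1)$ for all graphs, but the constant is then large.

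We prove a bound with a small constant that holds for every graph.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with no isolated edge. If $G$ has a proper colouring with $k$ colours, then it has an AVD-colouring with $k+6$ colours. In particular, $G$ has an AVD-colouring with $\Delta+7$ colours, where $\Delta$ is its maximum degree.
\end{theorem}

The second statement follows from the first by Vizing's theorem~\cite{V64}. For graphs of class~1 the bound is $\Delta+6$. The constant $6$ cannot be replaced by anything smaller than $2$, as $C_5$ shows.

As in~\cite{H05,JL20}, we start from a proper colouring, uncolour a subgraph of bounded degree, and recolour that subgraph with new colours. In those papers the uncoloured edges are chosen at random. We instead assign in advance a colour $p(v)$ to almost every vertex $v$, and force $v$ to lose that colour. The edges that must be uncoloured for this purpose could pile up at one vertex. To prevent this, we go through the colour classes in order and let each class take back some of the previously uncoloured edges, along alternating paths. A vertex may lose up to three further colours in the process, and we do not control which. Thus $p(v)$ cannot be recovered from the old colours that $v$ sees. It turns out, however, that the missing information takes only three values, and we record it in the way the six new colours are used around $v$.

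Several ingredients are classical. Freeing a prescribed colour at each vertex by recolouring the offending edges is a standard approach to total colouring, see~\cite{MR98}. We also use Kempe changes, a small Vizing fan, Brooks' theorem~\cite{B41}, and the alternating trees of matching theory.

Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj}: a gap of five colours remains. Nor does our argument apply to the list version of the problem~\cite{HW12,KP19}, or to the version in which neighbours must be distinguished by sums~\cite{FMPSW13,P19}.

In Section~\ref{sec:initial} we choose the initial colouring and define $p$. Section~\ref{sec:uncolour} constructs the uncoloured subgraph. In Section~\ref{sec:recolour} we recolour it and complete the proof.

\section{Initial colouring}\label{sec:initial}

Fix $G$ and $k$ as in Theorem~\ref{thm:main}. Components can be coloured separately, so we assume that $G$ is connected and has at least three vertices. Hence $k\geq2$.

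Some complete subgraphs of $G$ will be coloured by hand. For these we use the standard $1$-factorisation of a complete graph, with two vertices deleted.

\begin{lemma}\label{lem:clique}
For every even $m\geq2$, the graph $K_m$ has a proper colouring with $m+1$ colours in which one colour class is a perfect matching. If $m\geq4$, it can be chosen so that no two vertices miss the same pair of colours.
\end{lemma}

\begin{proof}
Let the vertices be $\infty$ and the elements of $\mathbb Z_{m+1}\setminus\{0,1\}$. Give the edge $ij$ the colour $i+j$, and give the edge $i\infty$ the colour $2i$. This is proper because $m+1$ is odd. Vertex $i$ misses exactly $i$ and $i+1$, and vertex $\infty$ misses exactly $0$ and $2$. So no vertex misses $1$, and the missing pairs are distinct when $m+1\geq5$.
\end{proof}

If $G=K_m$ with $m$ even, then $m\geq4$ and $k\geq m-1$, and Lemma~\ref{lem:clique} proves the theorem. We assume from now on that $G$ is not of this form.

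In a proper colouring with colours in $[k]$, call an edge \emph{twin} if it has colour $k$, its ends see the same set of colours, and they miss $k-1$. Among all proper colourings $c:E(G)\to[k]$, choose one such that $\sum_e c(e)$ is maximum and, subject to this, the number of twin edges is minimum. Let $A(v):=[k]\setminus S_c(v)$.

\begin{lemma}\label{lem:extremal}
The colouring $c$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $uv$ is an edge and $y\in A(u)\cap A(v)$, then $c(uv)>y$.
\item If $uu'$ and $uv$ are edges, $y\in A(u)\cap A(u')$ and $c(uv)<y$, then $c(uu')\notin A(v)$.
\item There is no twin edge.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, recolouring $uv$ with $y$ increases the sum of the colours. Suppose that (ii) fails. Then $v\neq u'$ by (i). Give $uv$ the colour $c(uu')$ and give $uu'$ the colour $y$. The result is proper, and the sum has increased by $y-c(uv)$.

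For (iii), suppose that $w_0u_0$ is a twin edge. It is not an isolated edge, and its ends see the same set, so $u_0$ sees some colour $x\leq k-2$. We perform a sequence of Kempe changes with the colours $x$ and $k-1$. Each of them will preserve the sum of the colours and the number of twin edges.

Suppose that $w_iu_i$ is twin in the current colouring and that $u_i$ sees $x$. Consider the maximal path from $u_i$ whose edges are coloured $x$ and $k-1$ alternately, and let $w_{i+1}$ be its other end. The last edge of this path has colour $k-1$, since otherwise exchanging the two colours on it would increase the sum. Exchange them. The sum is unchanged, and only $u_i$ and $w_{i+1}$ see different sets than before. Now $u_i$ sees $k-1$, so $w_iu_i$ is no longer twin. By minimality a new twin edge has appeared, and it must be an edge $w_{i+1}u_{i+1}$. As $w_{i+1}$ now sees $x$, so does $u_{i+1}$, and we can continue.

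The resulting infinite sequence $w_0,u_0,w_1,u_1,\dots$ alternates between two fixed matchings on $V(G)$. One consists of the edges of colour $k$. The other pairs up the ends of each maximal path coloured with $x$ and $k-1$. Hence the first vertex to be repeated is $w_0$, and it reappears as some $w_{i+1}$. Just before the corresponding exchange, $w_{i+1}$ sees $k-1$. But the set seen by $w_0$ has not changed up to that moment, so $w_0$ misses $k-1$. This is a contradiction.
\end{proof}

The \emph{level} of a vertex $v$ is
\[
a(v):=\max\bigl(A(v)\cup\{0\}\bigr).
\]
Thus $v$ sees every colour in $[a(v)+1,k]$. For $y\in[0,k]$, let $G_y$ be the subgraph of $G$ induced by the vertices of level $y$. By Lemma~\ref{lem:extremal}(i), the edges of $G_y$ have their colours in $[y+1,k]$. In particular $G_y$ has maximum degree at most $k-y$, and $G_k$ has no edge.

For $y<k$, a component of $G_y$ that is a complete graph on $k-y+1$ vertices is a \emph{tight clique}. Each colour of $[y+1,k]$ forms a perfect matching of such a clique, so its order is even. A tight clique of level $0$ would be the whole of $G$, which we have excluded. So tight cliques have level at least $1$.

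We divide the vertices into three kinds. A vertex is \emph{top} if it has level $k$, it is \emph{tight} if it lies in a tight clique, and it is \emph{active} otherwise.

\begin{lemma}\label{lem:nbrs}
Let $u$ be a vertex of a tight clique $K$, and let $v$ be a neighbour of $u$ outside $K$. Then $a(v)<a(u)$ and $v$ is active. Moreover, all neighbours of a top vertex are active.
\end{lemma}

\begin{proof}
Let $y:=a(u)$. The vertex $u$ misses $y$, and its edges with colours above $y$ lie in $K$. Hence $c(uv)<y$, and $v$ sees $y$ by Lemma~\ref{lem:extremal}(i). For $x\in[y+1,k]$, apply Lemma~\ref{lem:extremal}(ii) to the edge $uu'$ of colour $x$, which lies in $K$. It shows that $v$ sees $x$. So $a(v)<y$, and in particular $v$ is not top. If $v$ were tight, the same argument would give $a(u)<a(v)$. Thus $v$ is active. The last statement follows, since $G_k$ has no edge.
\end{proof}

Let $y<k$. If $k-y=2$, then $G_y$ has no odd cycle, because it is properly edge coloured with two colours. By Brooks' theorem~\cite{B41}, every component of $G_y$ other than a tight clique therefore has a proper vertex colouring with $k-y$ colours. So we can choose, for each active vertex $v$, a colour
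\[
p(v)\in[a(v)+1,k]
\]
in such a way that
\begin{equation}\label{eq:p}
p(u)\neq p(v)\quad\text{whenever $u,v$ are adjacent active vertices with }a(u)=a(v).
\end{equation}

Our plan is as follows. We set aside the edges of the tight cliques. We then modify the colouring of the remaining edges, leaving some of them uncoloured, so that each active vertex $v$ misses $p(v)$. Finally, we colour the uncoloured edges and the tight cliques with the help of six new colours.

\section{Uncolouring}\label{sec:uncolour}

Let $G'$ be obtained from $G$ by deleting the edges of all tight cliques. For $t\in[k]$, let $M_t$ be the set of edges of $G'$ that have colour $t$ in $c$. Let $S'(v)$ be the set of colours $t$ such that $M_t$ covers $v$. Note that
\begin{equation}\label{eq:late}
[p(v),k]\subseteq S'(v)\quad\text{for every active vertex }v.
\end{equation}
This section is devoted to the next lemma.

\begin{lemma}\label{lem:uncolour}
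There are a spanning subgraph $F$ of $G'$, an orientation of $F$, and a proper colouring $c'$ of $G'-E(F)$ such that $S_{c'}(v)\subseteq S'(v)$ for all $v$ and the following hold, where $R(v):=S'(v)\setminus S_{c'}(v)$.
\begin{enumerate}
\item Active vertices have out-degree at most $1$ and degree at most $4$ in $F$. All other vertices have out-degree $0$ and degree at most $1$ in $F$.
\item If $v$ is active, then $p(v)\in R(v)$, and at most one element of $R(v)$ is smaller than $p(v)$.
\item If $v$ is active and $p(v)=k$, then the edge of $M_k$ at $v$ belongs to $F$.
\item Every component of $F$ that is a cycle contains a vertex $v$ with $p(v)=\min R(v)$.
\end{enumerate}
\end{lemma}

Counting the edges at $v$ shows that $|R(v)|=d_F(v)$.

\subsection{A deterministic algorithm}

Initially $F$ has no edge. The algorithm has $k$ rounds. In round $t$ it starts with the matching $N:=M_t$ and exchanges edges between $N$ and $F$. The edges that are in $N$ at the end of the round receive colour $t$ in $c'$, and are never touched again. The edges of $F$ are oriented and are called \emph{arcs}. The arc $(x,w)$ has \emph{tail} $x$ and \emph{head} $w$.

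During round $t$, a vertex is \emph{served} if it is active and $p(v)\leq t$, and it is \emph{waiting} otherwise. Its \emph{capacity} $\kappa(v)$ is $4$ if it is served and $1$ if it is waiting. It is \emph{overloaded} if $d_F(v)>\kappa(v)$, and \emph{covered} if it is incident to an edge of the current matching $N$. We shall maintain the following invariant.
\begin{quote}
$(*)$ At the end of each round no vertex is overloaded, served vertices have out-degree at most $1$, and waiting vertices have out-degree $0$.
\end{quote}

The basic operation applies to an arc $(x,w)$ whose head $w$ is not covered. To \emph{shift} this arc, we move it from $F$ to $N$. If $x$ was covered, say by the edge $xw'$, we also move that edge from $N$ to $F$, as the arc $(x,w')$. In either case $N$ remains a matching, and both $x$ and $w$ are now covered. The tail $x$ either exchanges its outgoing arc for a new one or loses it, and no other out-degree changes.

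Let $D$ be the set of active vertices $v$ with $p(v)=t$. An arc is \emph{old} if it is in $F$ at the start of round $t$. The round has three steps.

\smallskip\noindent\textbf{Step 1.} Move every edge of $N$ that meets $D$ to $F$, orienting it away from an end that lies in $D$.

\smallskip\noindent\textbf{Step 2.} While some waiting vertex $w$ is overloaded, shift the old arc with head $w$. When this is finished, let $L$ consist of $D$ and of the ends of all arcs shifted in this step.

\smallskip\noindent\textbf{Step 3.} While some vertex $w_0$ is overloaded, find a relieving sequence for $w_0$, as defined next, and shift its arcs in order.

\smallskip
A \emph{relieving sequence} for $w_0$ is a sequence $w_0,x_1,w_1,\dots,w_{j-1},x_j$ of distinct vertices outside $L$, with $j\geq1$, such that:
\begin{itemize}
\item $(x_i,w_{i-1})$ is an arc for each $i\in[j]$;
\item $x_iw_i\in N$ and $d_F(w_i)=\kappa(w_i)$ for each $i\in[j-1]$;
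\item either $x_j$ is not covered, or $N$ matches $x_j$ to a vertex $w_j$ with $d_F(w_j)<\kappa(w_j)$.
\end{itemize}
Its arcs are $(x_1,w_0),\dots,(x_j,w_{j-1})$.

None of these operations changes the quantity $d_F(v)+d_N(v)$. By $(*)$ for the previous round, this quantity is at most $\kappa(v)+1$, and it is at most $2$ if $v\in D$. Consequently, covered vertices and vertices of $D$ are never overloaded. In particular, an overloaded vertex is a legitimate head for a shift.

When the arcs of a relieving sequence are shifted in order, each of $w_1,\dots,w_{j-1}$ is uncovered by one shift, becomes overloaded, and is covered again by the next shift. At the end $w_0$ is covered, and the vertex $w_j$, if it exists, is within its capacity. Thus $w_0$ has ceased to be overloaded and no new overloaded vertex remains. We also see that
\begin{equation}\label{eq:head}
\text{the head of an arc is always overloaded when that arc is shifted.}
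\end{equation}

\subsection{The algorithm succeeds}

We consider round $t$, assuming that $(*)$ holds for the previous round. The vertices of $D$ start the round with out-degree $0$, and only Step~1 can increase an out-degree. So the two conditions on out-degrees in $(*)$ hold throughout the round. It remains to show that Steps~2 and~3 can be carried out.

\begin{lemma}\label{lem:step2}
Step~2 is well defined and terminates. At its end, and after each relieving sequence used in Step~3, the following hold.
\begin{enumerate}[label=(\roman*)]
\item No vertex of $D$ is covered, and no edge of $N$ has exactly one end in $L$.
\item Every overloaded vertex is served and lies outside $L$.
\item Every vertex is the head of at most one arc with tail in $L$.
\item A waiting vertex outside $L$ that is the head of an arc with tail in $L$ is not covered.
\end{enumerate}
\end{lemma}

\begin{proof}
An overloaded waiting vertex $w$ had degree $1$ in $F$ at the start of the round, so it is the head of exactly one old arc $(x,w)$. Suppose that this arc is shifted in Step~2. The edge $xw$ could leave $N$ again only through a shift with tail $x$ or $w$. But $w$ has no outgoing arc, $x$ has no second old outgoing arc, and Step~2 shifts only old arcs. So $w$ stays covered for the rest of Step~2. It follows that the arc needed in Step~2 is always still in $F$, and that each waiting vertex is treated at most once.

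The tail of an old arc is not in $D$, and by~\eqref{eq:head} neither is the head of a shifted arc. So the vertices of $D$ remain uncovered. The other vertices of $L$ are matched to one another by $N$. This gives (i) and (ii) at the end of Step~2.

No edge that enters $N$ in Step~2 leaves it in that step. Hence all arcs created in Steps~1 and~2 are edges of $M_t$. No vertex of $L$ is still the tail of an old arc, so every arc with tail in $L$ is an edge of $M_t$. As $M_t$ is a matching, (iii) follows. The head of such an arc was uncovered when the arc was created. If it has been covered since, then it was an end of a shifted arc and lies in $L$. This gives (iv).

The shifts of Step~3 have both ends outside $L$. By (i) they do not alter the edges of $N$ that meet $L$, and they neither create nor delete arcs with tail in $L$. So (i) and (iii) persist. So does (ii), since a relieving sequence leaves no new overloaded vertex. Finally, a vertex as in (iv) is uncovered, is not overloaded, and has no outgoing arc. It is therefore never an end of a shifted arc, and it stays uncovered.
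\end{proof}

\begin{lemma}\label{lem:step3}
In Step~3, every overloaded vertex $w_0$ has a relieving sequence.
\end{lemma}

\begin{proof}
We grow an alternating tree, starting with $W:=\{w_0\}$ and $U:=\emptyset$. The sets $W$ and $U$ will be disjoint from each other and from $L$, and $N$ will match $U$ perfectly with $W\setminus\{w_0\}$.

Suppose that there is an arc $(x,w)$ with $w\in W$ and $x\notin L\cup W\cup U$. If $x$ is not covered, or is matched to a vertex $w'$ with $d_F(w')<\kappa(w')$, then the path of the tree from $w_0$ to $w$, followed by $x$, is a relieving sequence. Otherwise $x$ is matched to a vertex $w'$ with $d_F(w')=\kappa(w')$. We have $w'\notin L$ by Lemma~\ref{lem:step2}(i). Also $w'\notin W\cup U$, because $w_0$ is uncovered and the other vertices of $W\cup U$ are matched among themselves. Add $x$ to $U$ and $w'$ to $W$, and continue.

Assume that no relieving sequence is found. Then eventually every arc with head in $W$ has its tail in $L\cup W\cup U$. Let $s$ be the number of served vertices in $W$. We count the arcs with head in $W$ and tail outside $L$.

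A served vertex of $W$ has degree at least $4$ in $F$, so it is the head of at least three arcs. By Lemma~\ref{lem:step2}(iii), at least two of them have their tail outside $L$. A waiting vertex of $W$ differs from $w_0$, so it is covered. It is the head of one arc, whose tail is outside $L$ by Lemma~\ref{lem:step2}(iv). Hence there are at least $|W|+s$ such arcs.

On the other hand, these arcs have distinct tails, and each tail is either a served vertex of $W$ or a vertex of $U$. So there are at most $s+|U|=s+|W|-1$ of them, a contradiction.
\end{proof}

Each relieving sequence reduces the number of overloaded vertices. Thus round $t$ terminates and $(*)$ holds at its end.

\begin{proof}[Proof of Lemma~\ref{lem:uncolour}]
Run the algorithm. Every edge of $G'$ ends up either in $F$ or in one of the $k$ final matchings, so $c'$ is a proper colouring of $G'-E(F)$.

Suppose that $M_t$ does not cover $v$. By~\eqref{eq:late}, the vertex $v$ is waiting in round $t$, so it is not the tail of any shift. It is not overloaded in that round either, so by~\eqref{eq:head} it is not the head of any shift. Hence it stays uncovered. This shows that $S_{c'}(v)\subseteq S'(v)$. Since $d_F(v)+d_N(v)$ is constant during each round, it also follows that the degree of any vertex $v$ in $F$ after round $t$ is $|R(v)\cap[t]|$.

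Property~(1) is $(*)$ for $t=k$. An active vertex $v$ is uncovered from Step~1 of round $p(v)$ until the end of that round. This gives $p(v)\in R(v)$ and property~(3). Before round $p(v)$ the vertex has degree at most $1$ in $F$, which gives the rest of~(2).

It remains to prove~(4). Let $C$ be a component of $F$ that is a cycle. By~(1), it is a directed cycle and all its vertices are active. Suppose that (4) fails. Then $|R(v)|=2$ and $p(v)=\max R(v)$ for every $v\in V(C)$.

Fix $v\in V(C)$. We claim that no arc with head $v$ is created in round $p(v)$ or later. The out-degree of $v$ cannot increase after Step~1 of round $p(v)$, and it equals $1$ at the end. So in that step the edge at $v$ is oriented away from $v$. For the same reason, $v$ is never the tail of a shift while it is uncovered. During the rest of round $p(v)$ the vertex $v$ is uncovered, and so it receives no arc.

In a round $t>p(v)$ we have $d_F(v)+d_N(v)=3$, so $v$ is never overloaded. If it received an arc in that round, it would become uncovered. From then on it could be neither the head nor the tail of a shift, so it would stay uncovered. Then $t\in R(v)$, contrary to $p(v)=\max R(v)$. This proves the claim.

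Now let $(u,v)$ be an arc of $C$, and let $t$ be the last round in which this arc was created. We have $t\geq p(u)$ because waiting vertices have no outgoing arc, and $t<p(v)$ by the claim. So $p$ increases strictly along the directed cycle $C$, which is impossible.
\end{proof}

\section{Recolouring}\label{sec:recolour}

Fix $F$, $c'$ and $R$ as in Lemma~\ref{lem:uncolour}. We call the colours in $[k]$ \emph{old}. The six \emph{new} colours are the four elements $\tO,\tX,\tY,\tZ$ of the Klein four-group, which we call \emph{plain}, and two \emph{special} colours $\alpha$ and $\beta$. The group is written additively. Thus $\tO$ is its zero, every element is its own inverse, and $\tX+\tY=\tZ$.

Each active vertex $v$ gets a \emph{type}:
\[
\tau(v):=\begin{cases}
\tX&\text{if }\min R(v)=p(v),\\
\tY&\text{if }a(v)<\min R(v)<p(v),\\
\tZ&\text{if }\min R(v)<a(v).
\end{cases}
\]
These cases are exhaustive, since $a(v)\notin R(v)$. The next lemma says that the type is all the information that the old colours fail to provide.

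\begin{lemma}\label{lem:types}
Let $u$ and $v$ be adjacent active vertices with $S_{c'}(u)=S_{c'}(v)$ and $d_F(u)=d_F(v)$. Then $\tau(u)\neq\tau(v)$. In particular $d_F(v)\geq2$.
\end{lemma}

\begin{proof}
Let $T:=[k]\setminus S_{c'}(v)=A(v)\cup R(v)$. Since $p(v)>a(v)$, all elements of $T$ that are at least $p(v)$ belong to $R(v)$. By Lemma~\ref{lem:uncolour}(2), there are $d_F(v)$ of them if $\tau(v)=\tX$, and $d_F(v)-1$ of them otherwise. So $T$, $d_F(v)$ and $\tau(v)$ determine $p(v)$.

They also determine $a(v)$. Indeed, consider the elements of $T\cup\{0\}$ that are smaller than $p(v)$. Among them, $a(v)$ is the largest if $\tau(v)\in\{\tX,\tZ\}$, and the second largest if $\tau(v)=\tY$.

Hence $\tau(u)=\tau(v)$ would give $p(u)=p(v)$ and $a(u)=a(v)$, contradicting~\eqref{eq:p}. The last statement holds because every active vertex of degree $1$ in $F$ has type $\tX$.
\end{proof}

\subsection{Recording the types with new colours}

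We assign types to certain sets of new colours as well. If a set contains exactly two plain colours, its type is their sum, whichever special colours it contains. The nine pairs that contain a special colour have the following types.
\[
\begin{array}{c|ccc}
\text{type }\tX&\{\tO,\alpha\}&\{\tO,\beta\}&\{\alpha,\beta\}\\
\text{type }\tY&\{\tY,\alpha\}&\{\tZ,\alpha\}&\{\tX,\beta\}\\
\text{type }\tZ&\{\tX,\alpha\}&\{\tY,\beta\}&\{\tZ,\beta\}
\end{array}
\]
We shall use two features of this table.
\begin{itemize}
\item[(T1)] For each special colour and each type, some plain colour forms with it a pair of that type.
\item[(T2)] For each plain colour $g\neq\tO$, one of the pairs $\{g,\alpha\}$ and $\{g,\beta\}$ has type $\tY$ and the other has type $\tZ$.
\end{itemize}

By Lemma~\ref{lem:uncolour}(1), each component of $F$ is either a tree with exactly one sink, or has exactly one cycle and no sink. A vertex that is not active is a sink of degree at most $1$. In particular each component contains at most one such vertex. No edge of $M_k$ is incident to such a vertex.

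\begin{lemma}\label{lem:recolour}
Suppose that a new colour is prescribed for every edge of $F$ that has a non-active end. Then $F$ has a proper colouring with new colours that respects these prescriptions and has the following properties.
\begin{enumerate}
\item Every active vertex $v$ with $d_F(v)\geq2$ sees a set of type $\tau(v)$.
\item No edge of $M_k$ receives the colour $\alpha$, unless it lies on a cycle of $F$.
\end{enumerate}
\end{lemma}

The only delicate components are those that consist of a cycle, and we treat them first. To \emph{propagate} through a vertex $v$ from an edge with a plain colour $g$ means to give the next edge the colour $g+\tau(v)$. The two colours are then distinct and form a pair of type $\tau(v)$.

\begin{lemma}\label{lem:cycle}
Let $C$ be a cycle whose vertices have types in $\{\tX,\tY,\tZ\}$, with at least one vertex of type $\tX$. Then $C$ has a proper colouring with new colours in which every vertex sees a pair of its own type.
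\end{lemma}

\begin{proof}
Suppose first that all vertices have type $\tX$. If $C$ is even, colour it with $\alpha$ and $\beta$ alternately. If $C$ is odd, give one edge the colour $\tO$ and use $\alpha$ and $\beta$ alternately on the others.

Suppose next that exactly one vertex $u$ has a type other than $\tX$. By (T2) there is a special colour $\gamma$ such that $\{\tX,\gamma\}$ has type $\tau(u)$. Go round $C$ starting at $u$. Colour the first two edges $\tX$ and $\tO$, and use the special colours alternately on the remaining edges, so that the last one gets $\gamma$. This colouring is as required.

So assume that at least two vertices have a type other than $\tX$, and let $\Sigma$ be the sum of all the types. Take a maximal path $P$ in $C$ whose vertices have type $\tX$, and let $\ell\geq1$ be its number of vertices. Let $u$ and $v$ be the two vertices next to $P$. They are distinct, and their types lie in $\{\tY,\tZ\}$.

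\emph{Case 1: one of $u,v$, say $v$, satisfies $\Sigma\neq\tX+\tau(v)$.} Let $x$ be the neighbour of $v$ on $P$. Give the edge at $x$ other than $xv$ the colour $\tO$, and propagate through all vertices other than $x$ and $v$. The edge at $v$ other than $xv$ receives the colour $g:=\Sigma+\tX+\tau(v)$, which is not $\tO$. By (T2) we can give $xv$ a special colour so that $v$ sees a pair of type $\tau(v)$. Whichever special colour this is, $x$ sees a pair of type $\tX$.

\emph{Case 2: $\Sigma=\tX+\tau(u)=\tX+\tau(v)$.} Then $\tau(u)=\tau(v)$ and $\Sigma\in\{\tY,\tZ\}$. The types of the vertices outside $V(P)\cup\{u,v\}$ add up to $\sigma:=\Sigma+\ell\,\tX$, which again lies in $\{\tY,\tZ\}$. Colour the $\ell+1$ edges that meet $P$, in order from $u$ to $v$, with
\[
\alpha,\beta,\alpha,\beta,\dots,\alpha,\beta\quad\text{if $\ell$ is odd,}\qquad
\alpha,\tO,\beta,\alpha,\beta,\dots,\alpha,\beta\quad\text{if $\ell$ is even.}
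\]
(For $\ell=2$ the sequence is $\alpha,\tO,\beta$.) Every vertex of $P$ then sees a pair of type $\tX$.

Give the other edge at $u$ a plain colour $g$, and propagate until the other edge at $v$ has been coloured. Then $u$ sees $\{g,\alpha\}$ and $v$ sees $\{g+\sigma,\beta\}$. Note that $\sigma+\tX\in\{\tY,\tZ\}$. If $\tau(u)=\tY$, take $g:=\sigma+\tX$. The two pairs are $\{\sigma+\tX,\alpha\}$ and $\{\tX,\beta\}$, both of type $\tY$. If $\tau(u)=\tZ$, take $g:=\tX$. The two pairs are $\{\tX,\alpha\}$ and $\{\sigma+\tX,\beta\}$, both of type $\tZ$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recolour}]
We first explain how to \emph{complete} an active vertex $v$, that is, how to colour its remaining edges so that it sees a set of type $\tau(v)$.

If $d_F(v)=2$ and exactly one edge at $v$ is coloured, we propagate or use (T1). The colour added is plain.

Now let $d_F(v)\in\{3,4\}$. Suppose that the coloured edges at $v$ are of one of the following forms:
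\begin{itemize}
\item a single edge;
\item two edges, one with a plain colour and one with a special colour;
\item two edges whose colours are plain and add up to $\tau(v)$.
\end{itemize}
In each case we can colour the remaining edges so that $v$ sees two plain colours with sum $\tau(v)$, together with $d_F(v)-2$ special colours. If we use $\beta$ in preference to $\alpha$, then we need to add $\alpha$ only when $d_F(v)=4$. At least two edges at $v$ are then still uncoloured, and at most one of them is in $M_k$. We put $\alpha$ on an edge outside $M_k$.

Consider now a component $H$ of $F$ with at least one edge.

Suppose that $H$ is a tree, with sink $r$. If $r$ is not active, give its only edge the prescribed colour. If $r$ is active, give one of its edges the colour $\tO$, and complete $r$ if it has other edges. Then complete the other vertices of degree at least $2$, in order of distance from $r$. Each of them is active and has exactly one coloured edge when its turn comes.

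If $H$ is a cycle, it has a vertex of type $\tX$ by Lemma~\ref{lem:uncolour}(4), and we apply Lemma~\ref{lem:cycle}.

In the remaining case $H$ contains a cycle $v_1v_2\dots v_n$ with $d_F(v_n)\geq3$. Give $v_nv_1$ the colour $\alpha$. By (T1), give $v_1v_2$ a plain colour that forms with $\alpha$ a pair of type $\tau(v_1)$. Propagate through $v_2,\dots,v_{n-1}$. Now every vertex of the cycle that has degree $2$ in $F$ sees a pair of its own type, and every other vertex of the cycle can be completed. Complete these, and then complete the remaining vertices of degree at least $2$, in order of distance from the cycle.
\end{proof}

\subsection{The final colouring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We extend $c'$ to a colouring $c^*$ of $G$.

Let $K$ be a tight clique of level $y$. Its order $m=k-y+1$ is even, and its vertices see only colours smaller than $y$ in $c'$. Colour $K$ as in Lemma~\ref{lem:clique}, using $\tZ$ for the perfect matching and the $m$ old colours in $[y,k]$ for the other classes. Each vertex of $K$ then misses exactly two colours of $[y,k]$. For each edge of the perfect matching, prescribe the colour $\tO$ for the edge of $F$ at one end and the colour $\beta$ for the edge of $F$ at the other end, whenever these edges exist. Note that both $\{\tZ,\tO\}$ and $\{\tZ,\beta\}$ have type $\tZ$.

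Prescribe the colour $\alpha$ for every edge of $F$ at a top vertex. Then colour $F$ by Lemma~\ref{lem:recolour}. The result is a proper colouring $c^*$ of $G$ with at most $k+6$ colours.

Suppose that $S_{c^*}(u)=S_{c^*}(v)$ for some edge $uv$. Then $u$ and $v$ see the same old colours and the same new colours. By Lemma~\ref{lem:nbrs}, there are four cases up to symmetry.

\emph{Both $u$ and $v$ are active.} They have the same degree in $F$. By Lemma~\ref{lem:types}, this degree is at least $2$ and $\tau(u)\neq\tau(v)$. By Lemma~\ref{lem:recolour}(1) they see different sets of new colours, a contradiction.

\emph{The vertex $u$ is active and $v$ is top.} Since $d_F(u)\geq1\geq d_F(v)$, both vertices have degree $1$ in $F$, and $R(u)=\{p(u)\}$. The vertex $v$ misses $k$, so $u$ misses $k$ too. As $a(u)<k$, this forces $p(u)=k$. By Lemma~\ref{lem:uncolour}(3), the only edge of $F$ at $u$ belongs to $M_k$. It lies on no cycle of $F$, so it is not coloured $\alpha$. But $v$ sees $\alpha$, a contradiction.

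\emph{The vertex $u$ is active and $v$ is tight.} Let $y:=a(v)$. By Lemma~\ref{lem:nbrs} we have $a(u)<y$. So the two colours of $[y,k]$ missed by $v$ both belong to $R(u)$. Since $v$ sees at most two new colours, $R(u)$ consists of exactly these two colours. Hence $\min R(u)>a(u)$, and $u$ sees a pair of new colours of type $\tX$ or $\tY$. The pair seen by $v$ has type $\tZ$, a contradiction.

\emph{Both $u$ and $v$ lie in the same tight clique.} By Lemma~\ref{lem:clique}, this clique is the single edge $uv$. Its level is therefore $k-1$, and $c(uv)=k$. As $d_F(u)=d_F(v)$, either both vertices have an edge in $F$ or neither does. In the first case exactly one of them sees $\beta$, a contradiction. In the second case $R(u)=R(v)=\emptyset$, so the old colours they see are $S_c(u)\setminus\{k\}$ and $S_c(v)\setminus\{k\}$. Then $uv$ is a twin edge of $c$, contradicting Lemma~\ref{lem:extremal}(iii).

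Hence $c^*$ is an AVD-colouring of $G$.
\end{proof}

We close by noting that the proof is algorithmic. The extremal choice of $c$ is used only in Lemma~\ref{lem:extremal}. If one of the three properties there fails, the proof of that lemma finds in polynomial time a colouring that has a larger sum, or the same sum and fewer twin edges. Starting from any proper colouring with $k$ colours, we therefore reach a suitable $c$ after $O(k|E(G)|^2)$ improvements. The function $p$ can be computed using Lov\'asz's proof of Brooks' theorem~\cite{L75}, and the constructions of Sections~\ref{sec:uncolour} and~\ref{sec:recolour} take polynomial time. Since Vizing's theorem is also constructive, an AVD-colouring with $\Delta+7$ colours can be found in deterministic polynomial time.

\end{document}
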